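# A short proof of the degree formula for special endomorphisms of QM abelian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips computed the arithmetic degree of the stack of abelian surfaces with quaternionic multiplication, complex multiplication and a special endomorphism of given degree. We give a short proof of his theorem in full generality. An idempotent splits each surface into two elliptic curves, Hilbert's Theorem 90 counts the points, and a brief power series argument gives the local rings. The proof uses no orbital integrals and no deformation theory of QM surfaces, and it does not assume Gross's theorem on endomorphisms of canonical liftings.

## 1. The theorem

Let $K$ be an imaginary quadratic field with ring of integers $\mathcal O$ and discriminant $d_K$, and put $\delta=\sqrt{d_K}$. Let $B$ be an indefinite quaternion algebra over $\mathbb Q$ with discriminant $d_B$ and maximal order $\mathcal O_B$. Assume that every prime dividing $d_B$ is inert in $K$. Let $r$ and $s$ be the numbers of primes dividing $d_B$ and $d_K$. Let $\rho(t)$ be the number of integral ideals of $\mathcal O$ of norm $t$.

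An action of $\mathcal O$ on an abelian scheme over an $\mathcal O$-scheme $S$ is *strict* if $\mathcal O$ acts on the Lie algebra through the structure map. A homomorphism $f$ is *antilinear* if $fa=\bar af$ for all $a\in\mathcal O$. Let $\mathscr Y(S)$ be the groupoid of abelian surfaces $A/S$ with an $\mathcal O_B$-action and a commuting strict $\mathcal O$-action. The *special endomorphisms* of $A$ are the antilinear endomorphisms commuting with $\mathcal O_B$. They form an $\mathcal O$-module $L(A)$.

For $m\ge1$, let $\mathscr Y_m$ classify pairs $(A,f)$ with $f\in L(A)$ of QM degree $m$, that is, $\deg f=m^2$. As in [P1], it is part of the setting that $\mathscr Y_m$ is a Deligne–Mumford stack of finite type over $\mathcal O$. Put

$$\deg\mathscr Y_m=\sum_{\mathfrak p}\log|\mathbb F_\mathfrak p|\sum_{y\in[\mathscr Y_m(\overline{\mathbb F}_\mathfrak p)]}\operatorname{length}\mathscr O^{\rm sh}_{\mathscr Y_m,y},$$

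where brackets denote isomorphism classes, and

$$\operatorname{Diff}_B(m)=\{\ell<\infty:(d_K,-m)_\ell\operatorname{inv}_\ell(B)=-1\}.$$

This set has odd cardinality by the product formula, and it contains no split prime.

For a nonsplit prime $p$, let $\mathfrak p$ be the prime above it and $k=\overline{\mathbb F}_\mathfrak p$. Let $W$ be the ring of integers of the completed maximal unramified extension of $K_\mathfrak p$. Put

$$q=p\ \text{ if $p$ is inert},\qquad q=1\ \text{ if $p$ is ramified}.$$

**Theorem.** *If $\#\operatorname{Diff}_B(m)>1$, then $\mathscr Y_m$ is empty, so its degree is $0$.*

*Suppose $\operatorname{Diff}_B(m)=\{p\}$. Then $\mathscr Y_m$ is zero-dimensional (possibly empty) and supported in characteristic $p$. There is a $2^{r+s}$-to-one map $y\mapsto\mathfrak c_y$ from $[\mathscr Y_m(k)]$ onto the set of integral ideals of norm $m/(qd_B)$ such that*

$$\mathscr O^{\rm sh}_{\mathscr Y_m,y}\cong W/q\delta\mathfrak c_yW .$$

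*Consequently*

$$\deg\mathscr Y_m=2^{r+s}\log(p)\cdot\rho\!\left(\frac m{qd_B}\right)\cdot\operatorname{ord}_p\!\left(\frac{qmd_K}{d_B}\right).\tag{1}$$

Let $e_p$ and $f_p$ be the ramification index and residue degree of $p$, and let $\varepsilon_p=1-\operatorname{ord}_pd_B$. Then $q^{-1}=p^{(e_p-1)\varepsilon_p-1}$ and $\operatorname{ord}_p(q/d_B)=\varepsilon_pf_p-\varepsilon_p$. So (1) is exactly the formula of [P1, Theorem 2]:

$$\deg\mathscr Y_m=2^{r+s}\log(p)\cdot\rho\big(md_B^{-1}p^{(e_p-1)\varepsilon_p-1}\big)\cdot\big(\operatorname{ord}_p(md_K)+\varepsilon_pf_p-\varepsilon_p\big).$$

### Previous work

Kudla, Rapoport and Yang [KRY, Theorem 5.15] proved the analogue for elliptic curves when $-d_K$ is prime, and posed the quaternionic problem. Kudla and Yang [KY] treated related cycles for odd $d_K$.

Formula (1) is due to Phillips [P1], whose proof is the only one I know. It imports from the companion paper [P2] the étaleness of $\mathscr Y$, the classification of its points and their local endomorphism rings. It counts points by adelic orbital integrals, following Howard and Yang [HY]. For the lengths it uses Gross's theorem [Gr, Proposition 3.3] when $p\nmid d_B$, and a separate lifting theorem [P2, Lemma 6.3] when $p\mid d_B$. Gross's theorem is in turn proved by formal cohomology; see also [Ke], and [Li] for another approach.

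### What is new

The contribution is the proof, which uses no result of [P1], [P2], [KRY] or [KY]. It makes three simplifications.

1. An idempotent of $\mathcal O_B\otimes\mathcal O$ shows that every surface is a tensor product $M\otimes E$, over Artinian rings as well as over $k$. The identity $L(M\otimes E)=L(M)\otimes L(E)$ then replaces the structure theory and deformation theory of QM surfaces. The case $p\mid d_B$ needs no separate treatment.
2. We fix the endomorphism and vary the lattice $M$. The count then follows from unique factorization of ideals, without class groups, automorphism weights or orbital integrals.
3. The required case of Gross's theorem is proved directly (Lemmas 2 and 3), without cohomology or crystals, and with no exception at $p=2$.

Several ideas are borrowed. The use of Serre's tensor construction in this subject is due to Howard; it appears in [KY], which also studies the endomorphisms of $M\otimes E$. That all objects of $\mathscr Y$ arise from it is [P2, Theorem 3.19], and we reprove what we need of this. Induction on powers of a uniformizer is Gross's strategy. The easy direction of Lemma 2 is Drinfeld's trick [Ka, §1]. Starting the induction at a ramified prime from uniqueness of deformations is also a known device; see for example [Ch]. The factor $2^s$ is the classical count of ambiguous ideals.

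## 2. Classical facts

Besides textbook algebraic number theory, we use the following three facts.

**(A) Quaternion algebras** [V]. Let $D\supset K$ be a quaternion algebra over $\mathbb Q$. Its antilinear elements form a one-dimensional $K$-vector space $D^-$. For $0\ne x\in D^-$ and $a\in K$,

$$x^2=-\operatorname{Nrd}(x)\in\mathbb Q^\times,\qquad (ax)^2=\mathrm N(a)x^2,\qquad \operatorname{inv}_v(D)=(d_K,x^2)_v\ \text{ at every place } v.$$

Define the *norm* of the $\mathcal O$-module $\mathfrak ax$, for a fractional ideal $\mathfrak a$, by $\|\mathfrak ax\|=\mathrm N(\mathfrak a)|x^2|$. It is the greatest common divisor of the squares of the elements of $\mathfrak ax$, and can be computed one prime at a time.

In (B) and (C), $p$ is nonsplit and $R$ is any Artinian local $W$-algebra with residue field $k$.

**(B) Rigidity and Serre–Tate** [Ka, §1]. Reduction from $R$ to $k$ is injective on homomorphisms of abelian schemes, and of formal groups of finite height. If $E/R$ is an elliptic curve with supersingular reduction, an endomorphism of $E_k$ lifts to $E$ if and only if it lifts to the formal group of $E$.

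**(C) CM elliptic curves.** Call an elliptic curve with a strict $\mathcal O$-action a *CM curve*. For a finitely generated projective $\mathcal O$-module $M$, write $M\otimes E$ for the abelian scheme $T\mapsto M\otimes_\mathcal OE(T)$. For a nonzero integral ideal $\mathfrak a$, the map $\mathfrak a\otimes E\to E$ has degree $\mathrm N\mathfrak a$ [Co, §7].

*There is a CM curve $E/W$ such that every CM curve over $R$ is isomorphic to $\mathfrak a\otimes E_R$ for some ideal $\mathfrak a$. The curve $E_k$ is supersingular, so $\operatorname{End}^0(E_k)$ is the quaternion algebra ramified at $p$ and $\infty$, and $\operatorname{End}_\mathcal O(E_R)=\mathcal O$.*

This is standard (see [Gu, Chapter 2]), and we recall the reason. CM curves over $k$ exist by potential good reduction, and they are supersingular by Deuring's criterion. Their formal groups are formal $\mathcal O_\mathfrak p$-modules of height one, which deform uniquely by Lubin–Tate theory. By Serre–Tate, the curves therefore lift uniquely to every $R$ and to $W$. By the complex theory, any two such lifts differ by an ideal over a finite extension of $W$. Hence they do so over $k$, and then over $R$.

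## 3. Lattices

Put $\Lambda=\mathcal O_B\otimes_\mathbb Z\mathcal O$. Since $K$ splits $B$, we have $\Lambda_\mathbb Q\cong\mathrm M_2(K)$. Let $U\cong K^2$ be its simple module. As a $B$-module, $U$ is free of rank one. So $C=\operatorname{End}_B(U)\cong B^{\rm op}$ is a quaternion algebra containing $K$, with the same invariants as $B$.

A *lattice* will mean a full $\Lambda$-stable lattice $M\subset U$. Put

$$L(M)=\{u\in C^-:uM\subset M\}.$$

The group $I$ of fractional ideals of $K$ acts freely on lattices. Since $u(\mathfrak aM)=\bar{\mathfrak a}\,uM$ for $u\in C^-$,

$$L(\mathfrak aM)=\mathfrak a\bar{\mathfrak a}^{-1}L(M).\tag{2}$$

**Lemma 1.** *The group $I$ has $2^r$ orbits on lattices. Every lattice satisfies $\|L(M)\|=d_B$. The ring $\Lambda$ contains an idempotent $e\ne0,1$.*

*Proof.* Write $\mathcal O_\ell=\mathcal O\otimes\mathbb Z_\ell$. If $\ell\nmid d_B$, then $\mathcal O_{B,\ell}=\mathrm M_2(\mathbb Z_\ell)$ and $\Lambda_\ell=\mathrm M_2(\mathcal O_\ell)$. Up to $K_\ell^\times$, the only stable lattice in $U_\ell=K_\ell^2$ is $\mathcal O_\ell^2$. The elements of $C_\ell^-$ preserving it form $\mathcal O_\ell\sigma$, where $\sigma(x,y)=(\bar x,\bar y)$ and $\sigma^2=1$.

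If $\ell\mid d_B$, then $K_\ell/\mathbb Q_\ell$ is the unramified quadratic extension. The usual model of the maximal order, and its $\mathcal O_\ell$-span, are

$$\mathcal O_{B,\ell}=\left\{\begin{pmatrix}a&b\\ \ell\bar b&\bar a\end{pmatrix}:a,b\in\mathcal O_\ell\right\},\qquad \Lambda_\ell=\begin{pmatrix}\mathcal O_\ell&\mathcal O_\ell\\ \ell\mathcal O_\ell&\mathcal O_\ell\end{pmatrix}.$$

Up to $K_\ell^\times$ there are two stable lattices, $\mathcal O_\ell\oplus\mathcal O_\ell$ and $\mathcal O_\ell\oplus\ell\mathcal O_\ell$. For either one, the elements of $C_\ell^-$ preserving it form $\mathcal O_\ell\sigma$, where $\sigma(x,y)=(\bar y,\ell\bar x)$ and $\sigma^2=\ell$.

The first two assertions follow by the local–global correspondence for lattices. For the third, choose lattices $M,M'$ of different types at every $\ell\mid d_B$. The local descriptions give $\Lambda=\operatorname{End}_\mathcal O(M)\cap\operatorname{End}_\mathcal O(M')$. By the elementary divisor theorem over a Dedekind domain [OM, 81:11], some decomposition of $U$ into two lines splits both $M$ and $M'$. Let $e$ be the projection onto one of these lines. ∎

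## 4. One elliptic curve

Fix a nonsplit prime $p$ and the curve $E/W$ of (C). Choose $\pi\in\mathcal O$ with $\operatorname{ord}_\mathfrak p\pi=1$, and put $W_n=W/\pi^nW$. Let $F$ be the formal group law of $E$. By strictness, $\pi$ acts on $F$ by a series $[\pi](T)=\pi T+\cdots$.

**Lemma 2.** *Let $g$ be an endomorphism of $F_k$ and let $n\ge1$. Then $g$ lifts to $W_n$ if and only if $[\pi]g$ lifts to $W_{n+1}$.*

*Proof.* Let $G$ be the group, under $+_F$, of series in $W[[X,Y]]$ without constant term. Let $G_n$ be the kernel of reduction modulo $\pi^n$. Since $2n\ge n+1$, the series

$$\pi^{-n-1}\,[\pi](\pi^nT)=T+\cdots$$

has coefficients in $W$. It is therefore invertible under composition, and so

$$[\pi]:G_n\longrightarrow G_{n+1}\quad\text{is bijective for every } n\ge1.\tag{3}$$

For $\varphi\in XW[[X]]$ put $\partial\varphi=\varphi(X+_FY)-_F\varphi(X)-_F\varphi(Y)$. Then $\varphi$ is an endomorphism modulo $\pi^n$ exactly when $\partial\varphi\in G_n$. Also $\partial([\pi]\varphi)=[\pi]\partial\varphi$. With (3), this proves the "only if" direction.

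Conversely, let $\psi$ be a series lifting $[\pi]g$ with $\partial\psi\in G_{n+1}$. Let $\varphi_0\in XW[[X]]$ be any series lifting $g$. Both $\psi$ and $[\pi]\varphi_0$ are endomorphisms modulo $\pi^2$ lifting $[\pi]g$. By rigidity,

$$\psi-_F[\pi]\varphi_0\in G_2=[\pi]G_1 .$$

Hence $\psi=[\pi]\varphi$ for some $\varphi\in XW[[X]]$ lifting $g$. Now $\partial\varphi\in G_1$ and $[\pi]\partial\varphi=\partial\psi\in G_{n+1}=[\pi]G_n$. Since $[\pi]$ is injective on $G_1$, we get $\partial\varphi\in G_n$. ∎

Write $L(E_R)$ for the module of antilinear endomorphisms of $E_R$. By rigidity it consists of those elements of $L(E_k)$ that lift to $R$. Put $c=\operatorname{ord}_\mathfrak p(q\delta)\ge1$.

**Lemma 3.** *We have $\|L(E_k)\|=q$, and $L(E_{W_n})=\mathfrak p^{\max(0,n-c)}L(E_k)$ for all $n\ge1$.*

*Proof.* Write $L=L(E_k)$. By (A) it has rank one over $\mathcal O$, and $g^2=-\deg g$ for $g\in L$. In particular $\|L\|$ is an integer.

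*All of $L$ lifts to $W_c$.* There is an antilinear isogeny of degree $q$ from $E_{W_c}$ to a CM curve $E'$ over $W_c$:

- If $p$ is ramified, take the identity map to $E_{W_c}$ with the conjugate action. This action is strict because $a\equiv\bar a\pmod\delta$.
- If $p$ is inert, then $W_c=k$. Take the Frobenius map to $E_k^{(p)}$, on which we let $a$ act by $\bar a^{(p)}$. This action is strict because $\bar a^{\,p}=a$ in $k$.

By (C), $E'\cong\mathfrak a\otimes E_{W_c}$ for an integral ideal $\mathfrak a$. Composing with $\mathfrak a\otimes E_{W_c}\to E_{W_c}$ gives an antilinear endomorphism $j$ of degree $q\,\mathrm N\mathfrak a$ with

$$\mathfrak a^{-1}j\subset L(E_{W_c})\subset L .$$

Write $\mathfrak a^{-1}j=\mathfrak bL$ with $\mathfrak b$ integral. Taking norms gives $q=\mathrm N\mathfrak b\cdot\|L\|$. Since $q$ is $1$ or an inert prime, $\mathfrak b=\mathcal O$. Thus $\|L\|=q$ and $L(E_{W_c})=L$.

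*An element $g\in L\smallsetminus\mathfrak pL$ lifts no further.* Its degree is $q$ times an integer prime to $p$. Suppose $g$ lifts to $W_n$, and let $\lambda\in W_n$ be the action of the lift on the Lie algebra. Antilinearity gives $\lambda(a-\bar a)=0$ for all $a\in\mathcal O$, so $\lambda\delta=0$. Also $\lambda^2=-\deg g$. Hence $q\delta=0$ in $W_n$, that is, $n\le c$.

*The general case.* Let $g\in\mathfrak p^iL\smallsetminus\mathfrak p^{i+1}L$. Then $tg=\pi^ig'$ for some $g'\in L\smallsetminus\mathfrak pL$ and some integer $t$ prime to $p$. Since $t$ acts invertibly on $F$, fact (B) and Lemma 2 show that $g$ lifts to $W_n$ exactly when $n\le c+i$. ∎

## 5. Proof of the theorem

**Step 1. Splitting the surface.** Let $A$ be an object of $\mathscr Y$ over a field or an Artinian local ring. The ring $\Lambda$ acts faithfully on $A$, because $\Lambda_\mathbb Q$ is simple. The idempotent of Lemma 1 gives

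$$A=eA\times(1-e)A.\tag{4}$$

Both factors are nonzero abelian schemes with strict $\mathcal O$-action, so both are CM curves.

Suppose the base is an algebraically closed field and neither factor is supersingular. Then $\dim_\mathbb Q\operatorname{End}^0(A)\le8$, so $\operatorname{End}^0(A)=\Lambda_\mathbb Q$. Since $K$ is central in this algebra, $L(A)=0$. Hence every geometric point of $\mathscr Y_m$ has a supersingular factor. Its characteristic $p$ is then positive, and it is nonsplit because $K$ embeds in a quaternion algebra ramified at $p$.

From now on fix a nonsplit prime $p$ and use the notation of §4.

**Step 2. Passing to lattices.** Let $R$ be as in §2, and let $M,M'$ be finitely generated projective $\mathcal O$-modules. Write $\operatorname{Hom}^-$ for antilinear maps, with $\mathcal O$ acting through the target. There are natural maps

$$\operatorname{Hom}_\mathcal O(M,M')\longrightarrow\operatorname{Hom}_\mathcal O(M\otimes E_R,M'\otimes E_R),$$

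$$\operatorname{Hom}^-(M,M')\otimes_\mathcal OL(E_R)\longrightarrow\operatorname{Hom}^-(M\otimes E_R,M'\otimes E_R),$$

where $u\otimes g$ acts by $x\otimes P\mapsto u(x)\otimes g(P)$. Both are bijective when $M=M'=\mathcal O$. By additivity they are always bijective.

By (4) and (C), every $A\in\mathscr Y(R)$ is $\mathcal O$-linearly isomorphic to $M\otimes E_R$ with $M$ of rank two. By the first bijection, the action of $\mathcal O_B$ comes from an action on $M$, and then $M_\mathbb Q\cong U$. Therefore:

> The objects of $\mathscr Y(R)$ are, up to isomorphism, the surfaces $M\otimes E_R$ with $M$ a lattice. The isomorphisms $M\otimes E_R\to M'\otimes E_R$ are the elements $x\in K^\times$ with $xM=M'$.

This description does not depend on $R$. So $M\otimes E_R$ is the unique deformation of $M\otimes E_k$ to $R$.

The module $L(M)$ is the common kernel of the $\mathcal O$-linear maps $u\mapsto bu-ub$ on $\operatorname{Hom}^-(M,M)$, as $b$ runs through a basis of $\mathcal O_B$. The module $L(E_R)$ is torsion-free, hence flat. The second bijection therefore gives

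$$L(M\otimes E_R)=L(M)\otimes_\mathcal OL(E_R),\tag{5}$$

compatibly with reduction to $k$.

**Step 3. The support.** By (5), all the modules $L_M:=L(M\otimes E_k)$ lie in the one-dimensional $K$-vector space

$$V=C^-\otimes_K\operatorname{End}^0(E_k)^- .$$

A nonzero element $f=u\otimes g$ of $V$ has $f^2=u^2g^2\in\mathbb Q$. Here $u^2>0$ because $B$ is indefinite, and $g^2<0$. So for $f\in L_M$, the condition $\deg f=m^2$ is equivalent to $f^2=-m$. Define norms in $V$ as in (A). Lemmas 1 and 3 give

$$\|L_M\|=qd_B.\tag{6}$$

The equation $f^2=-m$ has a solution in $V$ if and only if $-m/(u^2g^2)$ is a norm from $K$. By Hasse's norm theorem and (A), this means that

$$(d_K,-m)_v=\operatorname{inv}_v(B)\cdot\operatorname{inv}_v\big(\operatorname{End}^0(E_k)\big)\quad\text{at every place } v.$$

At $v=\infty$ both sides are $-1$. At the finite places the condition says exactly that $\operatorname{Diff}_B(m)=\{p\}$.

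A nonempty fibre of $\mathscr Y_m$ over $\mathfrak p$ has a $k$-point. Together with Step 1, this shows that $\mathscr Y_m$ is empty if $\#\operatorname{Diff}_B(m)>1$, and is supported in characteristic $p$ if $\operatorname{Diff}_B(m)=\{p\}$. Assume the latter from now on.

**Step 4. The points.** By Step 2, $[\mathscr Y_m(k)]$ is the set of pairs $(M,f)$ with $f\in L_M$ and $f^2=-m$, modulo the action

$$x\cdot(M,f)=(xM,\;x\bar x^{-1}f),\qquad x\in K^\times.$$

By Hilbert's Theorem 90, $K^\times$ acts transitively on the solutions of $f^2=-m$ in $V$. The stabilizer is $\mathbb Q^\times$. Fixing one solution $f$, we get

$$[\mathscr Y_m(k)]=\{M:f\in L_M\}/\mathbb Q^\times .$$

For any lattice $M$, define a fractional ideal $\mathfrak c_M$ by $\mathcal Of=\mathfrak c_ML_M$. Then $f\in L_M$ exactly when $\mathfrak c_M$ is integral. By (6) and (2),

$$\mathrm N\mathfrak c_M=\frac m{qd_B},\qquad \mathfrak c_{\mathfrak aM}=\bar{\mathfrak a}\mathfrak a^{-1}\mathfrak c_M .$$

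By unique factorization, $\mathfrak a\mapsto\bar{\mathfrak a}\mathfrak a^{-1}$ maps $I/\mathbb Q^\times$ onto the group of fractional ideals of norm one. Its kernel is represented by the $2^s$ products of distinct ramified primes. So in each of the $2^r$ orbits of $I$, every fractional ideal of norm $m/(qd_B)$ equals $\mathfrak c_M$ for exactly $2^s$ lattices $M$ modulo $\mathbb Q^\times$. Restricting to integral ideals gives the $2^{r+s}$-to-one map of the theorem.

**Step 5. The local rings.** Let $y=(M\otimes E_k,f)$. The completion of $\mathscr O^{\rm sh}_{\mathscr Y_m,y}$ pro-represents the deformations of $y$. By Step 2 and rigidity, $y$ has only the trivial deformation to $k[\epsilon]/(\epsilon^2)$. So this completion is a quotient of $W$.

By (5) and Lemma 3, $y$ lifts to $W_n$ if and only if $f\in\mathfrak p^{\max(0,n-c)}L_M$. This holds if and only if

$$n\le c+\operatorname{ord}_\mathfrak p\mathfrak c_M=\operatorname{ord}_\mathfrak p(q\delta\mathfrak c_M).$$

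The completion is therefore $W/q\delta\mathfrak c_MW$. It is Artinian, so it equals $\mathscr O^{\rm sh}_{\mathscr Y_m,y}$, and $\mathscr Y_m$ has dimension zero.

Finally, each of the $2^{r+s}\rho\big(m/(qd_B)\big)$ points contributes

$$\log|\mathbb F_\mathfrak p|\cdot\operatorname{ord}_\mathfrak p(q\delta\mathfrak c_M)=\log(p)\cdot\operatorname{ord}_p\mathrm N(q\delta\mathfrak c_M)=\log(p)\cdot\operatorname{ord}_p\!\left(\frac{qmd_K}{d_B}\right)$$

to the degree. This proves (1). ∎
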